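\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,tabularx}

\newcommand{\AU}{\mathrm{AU}}
\newcommand{\nT}{\mathrm{nT}}
\newcommand{\eV}{\mathrm{eV}}
\newcommand{\IS}{\mathrm{IS}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Sec}[1]{Sec.~\ref{#1}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}

\title{\boldmath Constraints on photon mass from the interstellar magnetic field around the heliosphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The interstellar magnetic field draped around the heliosphere carries far more flux than the planetary and solar fields used so far to weigh the photon. We derive an exact relation between the photon mass, the flux through a closed circuit, and the forces on the plasma along it. Our circuit runs perpendicular to the field and is closed through the solar wind. The resulting bound holds for any steady ambient vector potential, including one that vanishes at the Sun or lies along the field. With published Voyager, IBEX and Ulysses results we obtain $m_\gamma\lesssim 6\times10^{-20}$~eV for a Proca photon. This is 40 times stronger than the Juno limit and 16 times stronger than the solar wind limit adopted by the Particle Data Group. Like the latter, it follows from stated tolerances on the plasma flow and is not a confidence interval.}

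\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{intro}

The heliosphere, the cavity blown in the interstellar medium by the solar wind, is the largest magnetized structure explored by spacecraft. Voyager~1 and~2 crossed its boundary, the heliopause, at 122 and 119~AU and found an interstellar field of 0.4--0.7~nT wrapped around it~\cite{Linsky,Burlaga}. The Interstellar Boundary Explorer (IBEX) traces the same field across the sky through a ribbon of energetic neutral atoms~\cite{IBEX,Zirnstein}. Interstellar atoms streaming through the solar system reveal the density, temperature and velocity of the gas farther out.

These measurements also test electrodynamics. A photon mass $m_\gamma$ changes Amp\`ere's law on scales beyond the Compton length
\begin{equation}
\lambda=\frac{\hbar}{m_\gamma c}=1.32~\AU\times\frac{10^{-18}~\eV}{m_\gamma}~,
\end{equation}
so large fields that are well characterized give the best limits.

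This strategy has a long history, reviewed in~\cite{GN}. Pioneer~10 data from Jupiter gave $m_\gamma<6\times10^{-16}$~eV~\cite{Davis}, and Yan, Li and Fan improved this to $2.5\times10^{-18}$~eV with Juno~\cite{YLF}. The Particle Data Group (PDG)~\cite{PDG} adopts Ryutov's limit of $10^{-18}$~eV~\cite{Ryutov97,Ryutov07}. His argument is that a larger mass would exert a force on the solar wind at Pluto's orbit that is incompatible with the observed flow. A later conference abstract announced a further factor of five, or $1.7\times10^{-19}$~eV, from data closer to the termination shock~\cite{Ryutov08}. We have not found a published derivation of that value.

Much smaller masses, down to $3\times10^{-27}$~eV, have been inferred from fields on galactic scales~\cite{Yamaguchi,Chibisov,ADG}. These bounds depend on the dynamics of the distant interstellar medium. Ref.~\cite{GN} classes them as speculative, and the PDG does not adopt them. A torsion balance~\cite{Lakes}, or the solar wind itself~\cite{Ryutov09}, can also bound the product of $m_\gamma^2$ and the ambient vector potential. A mass limit then requires an assumed value of that potential.

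The interstellar field next to the heliosphere lies between these two regimes, but one obstacle stands in the way of using it. The new force is proportional to $\vec A\times\vec B$, and a magnetometer measures only the curl of $\vec A$. The customary estimate $A\sim BL$ for a field of size $L$ can fail because the Sun may sit near a zero of $\vec A$. Even a large $\vec A$ exerts no force if it is parallel to $\vec B$.

\begin{table}[h!]
\centering
\begin{tabularx}{\textwidth}{l|X}
\hline
Notation & Meaning\\
\hline
$\lambda$ & reduced Compton length of the photon\\
$\vec F$ & force density left over in the ordinary momentum equation\\
\hline
$r,\theta$ & distance from the Sun and angle from its rotation axis\\
$\varpi,\varphi,z$ & cylindrical coordinates about the undisturbed interstellar field\\
$r_1$ & radius of a sphere inside the termination shock, 80~AU\\
$R,\Delta$ & outer radius and opening angle of the circuit\\
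\hline
$\Phi_\IS,\Phi_\sh$ & interstellar and heliosheath flux through the circuit\\
$j_\IS,j_\sh$ & bounds on the mean of $|\vec F|/B$ along the circuit in the two regions\\
$v_*$ & bound on the north--south deflection of the solar wind\\
\hline
\end{tabularx}
\caption{Symbols used in the text.}
\label{tab:notation}
\end{table}

In this paper we remove both possibilities. We integrate $\vec A$ along a curve that is everywhere perpendicular to $\vec B$, so that only the components fixed by force balance contribute. Such a curve does not close in general. We let both of its ends enter the solar wind, where the nearly radial flow bounds the missing piece of the integral. The criterion of comparing the new force with the ordinary ones, and the use of the wind as a detector of $\vec A$, are Ryutov's~\cite{Ryutov07,Ryutov09}. What is new is the circuit, the estimate that closes it, and the application to the interstellar flux. We use published measurements only, and have neither reanalyzed raw data nor run simulations.

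The paper is organized in five further sections. In \Sec{math} we derive the circuit law and the bound on the potential inside the wind. In \Sec{forces} we bound the ordinary forces, and in \Sec{circuit} we construct the circuit. \Sec{result} gives the limit and its dependence on the inputs, and \Sec{conclusion} concludes. Appendix~\ref{app:potential} proves the estimate used to close the circuit.

\section{Magnetized Plasma in the Presence of a Photon Mass}
\label{math}

We first relate flux to force along a general curve. We then treat the part of the circuit that lies in the supersonic wind. SI units are used throughout.

\subsection{Circuit Law}
\label{law}

For slow flows the Maxwell--Proca equations are~\cite{Ryutov97,RBF}
\begin{equation}
\nabla\times\vec B+\frac{\vec A}{\lambda^2}=\mu_0\vec J~,\qquad \vec B=\nabla\times\vec A~,\qquad \nabla\cdot\vec A=0~.
\label{proca}
\end{equation}
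The last equation follows from charge conservation and is not a gauge choice. Knowing $\vec B$ in a ball fixes $\vec A$ there only up to the gradient of a harmonic function, which depends on all the flux outside. We call this unknown part the ambient potential.

The plasma feels the Lorentz force $\vec J\times\vec B$. Collecting all the terms of the ordinary momentum equation on one side gives
\begin{equation}
\vec F\equiv\rho\frac{D\vec v}{Dt}+\nabla\cdot\mathsf P-\frac{(\nabla\times\vec B)\times\vec B}{\mu_0}-\vec F_{\rm cx}
=\frac{\vec A\times\vec B}{\mu_0\lambda^2}~,
\label{force}
\end{equation}
where $\mathsf P$ is the pressure tensor and $\vec F_{\rm cx}$ is the drag from charge exchange with neutral atoms. Gravity is negligible at the distances of interest. For a massless photon $\vec F=0$.

Taking the cross product of \Eq{force} with $\vec B$ gives the part of $\vec A$ perpendicular to the field,
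\begin{equation}
\vec A_\perp=\mu_0\lambda^2\,\frac{\vec B\times\vec F}{B^2}~.
\end{equation}
Now take a closed circuit made of a curve $C_\perp$ on which $\vec B\cdot d\vec l=0$ and a remaining segment $C_0$. Let $\Phi$ be the flux through it. On $C_\perp$ we have $\vec A\cdot d\vec l=\vec A_\perp\cdot d\vec l$, so Stokes' theorem gives
\begin{equation}
\Phi=\mu_0\lambda^2\int_{C_\perp}\frac{(\vec B\times\vec F)\cdot d\vec l}{B^2}+\int_{C_0}\vec A\cdot d\vec l~.
\label{circuitlaw}
\end{equation}
This is the analogue of London's relation between flux and supercurrent~\cite{London}. It is exact in $m_\gamma$ and assumes neither symmetry nor equilibrium. It also holds across current sheets such as the heliopause, where $\vec A$ is continuous. The first integral contains only the component of $\vec F$ perpendicular to both the field and the curve.

The segment $C_0$ cannot be ignored, however short it is. Consider the Lundquist field~\cite{Lundquist}
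\begin{equation}
\vec A=\frac{B_0}{k}\left[J_1(k\varpi)\,\hat\varphi+J_0(k\varpi)\,\hat z\right]~,\qquad \vec B=k\vec A~.
\label{lundquist}
\end{equation}
It exerts no force for any $\lambda$, and for $k\varpi\ll1$ it is almost uniform. A perpendicular curve that goes once around the cylinder $\varpi=R$ misses its starting point by $2\pi RJ_1/J_0\simeq\pi kR^2$. The integral of $\vec A$ over this gap equals the entire flux. A mass limit therefore needs independent information on $C_0$.

\subsection{Vector Potential inside the Solar Wind}
\label{wind}

We place $C_0$ on a sphere $r=r_1$ inside the termination shock. There we use Parker's radial wind~\cite{Parker}, with speed $V$ and
\begin{equation}
\rho V^2=p_E\frac{r_E^2}{r^2}~,\qquad B_\phi=\pm B_E\frac{r_E^2}{r^2}\,\frac{\Omega r\sin\theta}{V}~.
\end{equation}
Here $r_E=1$~AU, $\Omega$ is the solar rotation rate, and $\phi$ is the heliographic longitude. The sign is the polarity, which each parcel of plasma keeps. We drop the radial field, which is smaller than $B_\phi$ by the factor $V/(\Omega r\sin\theta)$, a few per cent at the relevant radii and latitudes. We write $|\vec B|\le b/r$ for an upper bound on the field strength.

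The north--south component of \Eq{force} is $F_\theta=-A_rB_\phi/(\mu_0\lambda^2)$. In a radial flow, the inertial term in this direction is $\rho Vr^{-1}\,d(rv_\theta)/dr$. The force $\vec F$ thus gives a parcel the north--south velocity
\begin{equation}
w\equiv\frac1r\int_0^r\frac{r'F_\theta}{\rho V}\,dr'=\mp\frac{B_E\Omega\sin\theta}{\mu_0p_E\lambda^2}\;rH~,\qquad
H\equiv\frac1{r^2}\int_0^rA_r\,r'^2dr'~.
\end{equation}
If $|w|\le v_*$ inside the sphere, then
\begin{equation}
|H|\le\frac{\lambda^2W}{s\sin\theta}~,\qquad s\equiv\frac r{r_1}~,\qquad W\equiv\frac{\mu_0p_Ev_*}{B_E\Omega r_1}~.
\label{Hbound}
\end{equation}

This constrains only the radial component of $\vec A$, and only weakly near the poles and near the Sun. It is nevertheless enough, because a harmonic function is determined up to a constant by its radial derivative. Suppose that the ambient potential is steady over the one-year crossing time of the wind. Let $C_0$ be an arc on the sphere of length at most $4r_1$, with both ends within $60^\circ$ of the solar equator. Appendix~\ref{app:potential} shows that
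\begin{equation}
\left|\int_{C_0}\vec A\cdot d\vec l\,\right|\le24\,\lambda^2W+10\,br_1~.
\label{closure}
\end{equation}
No assumption is made about the size, direction or multipole content of the ambient potential.

\section{Sources of Forces}
\label{forces}

To use \Eq{circuitlaw} we need an upper bound on $|\vec F|/B$. Following the logic of~\cite{Ryutov07}, we bound $\vec F$ by the sizes of the ordinary terms in \Eq{force}. For a massless photon these terms cancel exactly. We assume no cancellation and add their magnitudes.

We distinguish the heliosheath, between the termination shock and the heliopause, from an inner and an outer interstellar zone. Unless stated otherwise, the measured values are from the compilation in~\cite{Linsky}. Fields are understood as averages over a few AU, which removes shocks and turbulence. The averaging changes $\vec A\times\vec B$ by a relative amount of order the averaging length over the circuit size. Where the solar polarity alternates we treat each sector separately, since neither $C_\perp$ nor $|\vec F|/B$ depends on the sign of $\vec B$.

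\noindent\textbf{Pressure Gradients}\quad The total pressure in the heliosheath is $0.28\pm0.02$~pPa. The sum of the magnetic and gas pressures is 0.22~pPa just outside the heliopause and 0.06~pPa in the undisturbed medium. The Voyagers see no cosmic ray gradient outside the heliopause. We allow the full 0.28 or 0.22~pPa to be lost over a length $\ell$. We take $\ell=100$~AU in the heliosheath and the inner zone, and 300~AU in the outer zone. The smaller thickness of the heliosheath does not enter: the circuit crosses the layer, so \Eq{circuitlaw} involves only the force along the layer.

\noindent\textbf{Magnetic Tension}\quad We take $B^2/(\mu_0\ell)$. The field is about 0.10~nT in the heliosheath and 0.45~nT along the interstellar track of Voyager~1. In the undisturbed medium it is $0.293\pm0.008$~nT~\cite{Zirnstein}.

\noindent\textbf{Inertia}\quad We take $\rho v^2/\ell$, with $\rho=1.7\,m_pn_p$ to include helium ions. The proton density is $0.002~{\rm cm}^{-3}$ in the heliosheath and $0.054~{\rm cm}^{-3}$ in the undisturbed medium. For the inner zone we use $0.13~{\rm cm}^{-3}$, typical of the higher densities seen by Voyager~1~\cite{Gurnett}. We use $v=150$~km/s in the heliosheath and the full inflow speed of 26~km/s outside.

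\noindent\textbf{Charge-Exchange Drag}\quad We take $m_pn_pn_H\sigma uv$ with $n_H=0.2~{\rm cm}^{-3}$, which lets the atoms slip past the plasma at the full speed $v$. The collision speed and cross section~\cite{Lindsay} are $u=35$~km/s and $\sigma=5\times10^{-19}~{\rm m}^2$ outside the heliopause. In the heliosheath they are 300~km/s and $2\times10^{-19}~{\rm m}^2$.

\begin{table}[h!]
\centering
\begin{tabular}{l|c|c|c}
\hline
 & Heliosheath & $\varpi<300$~AU & $\varpi>300$~AU\\
\hline
Pressure gradient & 1.9 & 1.5 & 0.49\\
Tension & 0.1 & 1.1 & 0.15\\
Inertia & 0.9 & 1.7 & 0.23\\
Drag & 0.6 & 2.0 & 0.82\\
\hline
Sum & 3.5 & 6.3 & 1.7\\
$B$ in the denominator (nT) & 0.05 & 0.45 & 0.29\\
Sum$/B$ ($10^{-16}$~A/m$^2$) & 7.0 & 1.4 & 0.6\\
\hline
\end{tabular}
\caption{Sizes of the ordinary forces, in units of $10^{-26}$~N/m$^3$. In the heliosheath we divide by half the measured field, to allow for weaker fields on the flanks.}
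\label{tab:forces}
\end{table}

The results are collected in Table~\ref{tab:forces}. At most a third of the interstellar part of any circuit used below lies in the inner zone. The mean of $|\vec F|/B$ along the circuit is then bounded by
\begin{equation}
j_\IS=1\times10^{-16}~{\rm A/m^2}~,\qquad j_\sh=7\times10^{-16}~{\rm A/m^2}~.
\label{j}
\end{equation}
No spacecraft has visited the outer zone. Its density, temperature and velocity are known from the interstellar atoms that arrive from it and are collisionally tied to its plasma.

\noindent\textbf{Deflection of the Solar Wind}\quad The velocity $w$ is the actual north--south velocity minus the part produced by ordinary forces. Voyager~2 found the flow radial to within a few degrees up to the termination shock at 84~AU~\cite{Richardson}. Ordinary forces contribute about $c_f^2/V\approx6$~km/s, where $c_f\approx50$~km/s is the magnetosonic speed. We take $v_*=30$~km/s, about $4^\circ$ in the slow wind.

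Ulysses found $p_E\approx2$--3~nPa and $B_E\approx2$--3.6~nT, both nearly independent of latitude~\cite{McComas08,Smith}. We take the least favorable pair, 3~nPa and 2~nT, which also leaves room for the slowing of the wind by pickup ions. With $\Omega=2.7\times10^{-6}~{\rm s}^{-1}$ and $r_1=80$~AU,
\begin{equation}
W=1.75~\nT~.
\label{W}
\end{equation}
For the upper bound on the field we use $b=5~\nT\,\AU$.

On the flanks a stretch of supersonic wind lies between $r_1$ and the shock, and we count it with the heliosheath. For a slowly varying $A_r$, \Eq{Hbound} corresponds there to $|F_\theta|/B\le3W/(\mu_0r_1\sin\theta)$. This does not exceed $j_\sh$ for $\sin\theta\ge1/2$.

\section{Circuit Construction}
\label{circuit}

The ribbon places the undisturbed field at heliographic inertial longitude and latitude $(147.5^\circ,31^\circ)$~\cite{Zirnstein,Izmodenov}. Starlight polarization within 40~pc gives the same direction to $7.6^{+14.9}_{-7.6}$ degrees~\cite{Frisch}, without any use of force balance. We put the $z$ axis along this field, with the Sun at the origin. The angle $\varphi$ is measured from the upwind half of the plane that contains the field and the inflow velocity.

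The upwind direction is $(179^\circ,5^\circ)$. The ray $\varphi=z=0$ therefore points to $(218^\circ,-29^\circ)$, within a few degrees of the track of Voyager~2. The rays $\varphi=\pm\pi/2$, $z=0$ have latitudes of about $\pm45^\circ$.

\noindent\textbf{The curve}\quad Start from a point $P_1$ on the heliopause at $\varphi=-\Delta/2$, near $z=0$. Move outward at fixed $\varphi$ to $\varpi=R$, then around this cylinder to $\varphi=\Delta/2$, and then inward at fixed $\varphi$. Along the way adjust the height according to
\begin{equation}
dz=-\frac{B_\varpi\,d\varpi+B_\varphi\,\varpi\,d\varphi}{B_z}~,
\label{lift}
\end{equation}
so that $\vec B\cdot d\vec l=0$ exactly. The last leg meets the heliopause at a point $P_2$. From $P_1$ and $P_2$ continue inward, again perpendicular to the field, to the sphere $r=r_1$. These two legs are roughly radial, because the solar field is roughly azimuthal. This completes $C_\perp$. An arc $C_0$ on the sphere joins its ends.

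Our baseline is $\Delta=\pi$ and $R=500$~AU. Global models find the upwind field nearly undisturbed at this distance~\cite{Izmodenov}, and the wedge avoids the heliotail.

\noindent\textbf{Return of the last leg}\quad Suppose first that the draped field is mirror symmetric about the plane of the field and the flow. Then $B_\varpi$ and $B_z$ are even in $\varphi$ and $B_\varphi$ is odd. By \Eq{lift} the whole curve is symmetric, and $P_2$ is the mirror image of $P_1$. The interstellar field and inflow respect this symmetry, and the observed deflection of interstellar hydrogen lies close to the same plane~\cite{Lallement,Izmodenov}.

We need much less than exact symmetry, since the last leg only has to hit the heliosphere. Sharing the mismatch in height between the two ends accommodates up to about 200~AU. A twist like that of \Eq{lundquist} gives a mismatch $kR^2\Delta/2$, so the baseline tolerates $1/k\gtrsim2000$~AU. A stronger twist requires a narrower wedge, and $\Delta=\pi/4$ tolerates $1/k\gtrsim500$~AU. We give the limit for both.

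\noindent\textbf{Lengths}\quad IBEX places the heliopause at 110--120~AU upwind and 160--180~AU over the poles~\cite{Reisenfeld}. For the length of the interstellar legs we put it at only 100~AU. We also allow a slope of $30^\circ$ along the whole curve. For each heliosheath leg we allow 200~AU. Thus
\begin{equation}
L_\IS=\frac{R\Delta+2(R-100~\AU)}{\cos30^\circ}=2740~\AU~,\qquad L_\sh=400~\AU~.
\label{lengths}
\end{equation}

\noindent\textbf{Flux}\quad The interstellar part of the circuit is spanned by a sheet that extends from the heliopause to $\varpi=R$. This sheet follows the magnetic equator of the obstacle, where draping compresses the field. For example, a current-free field around a sphere of radius $R_H$ has $B_z=B_0(1+R_H^3/2\varpi^3)$ on the plane $z=0$. Voyager~2 entered this region and measured 0.68~nT~\cite{Burlaga}. The two determinations of $B_0$ are 0.29~nT from the ribbon~\cite{Zirnstein} and 0.37--0.38~nT from the Voyager data~\cite{Izmodenov}.

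We ignore the compression, use the smaller $B_0$, and allow a $30^\circ$ misalignment. The mean field normal to the sheet is then at least $B_*=0.25$~nT. Taking a root-mean-square heliopause distance of $R_H=200$~AU over the wedge,
\begin{equation}
\Phi_\IS=\frac\Delta2B_*\,(R^2-R_H^2)=8.25\times10^4~\nT\,\AU^2~.
\label{PhiIS}
\end{equation}
Solar flux crosses the part of the circuit inside the heliosheath. We allow an area of $6\times10^4~\AU^2$ and a mean field of 0.15~nT, all of it opposing the interstellar flux:
\begin{equation}
\Phi_\sh=9\times10^3~\nT\,\AU^2~.
\label{Phish}
\end{equation}

\section{New Physics Constraints}
\label{result}

The limit rests on the following four statements about the heliosphere.
\begin{enumerate}
\item The curve of \Sec{circuit} returns to the heliosphere, with lengths at most those of \Eq{lengths}. Its ends lie within $60^\circ$ of the solar equator and are joined by an arc no longer than $4r_1$.
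\item The flux through the circuit is at least $\Phi_\IS-\Phi_\sh$.
\item The mean of $|\vec F|/B$ along $C_\perp$ obeys \Eq{j}, counting only the component of $\vec F$ that enters \Eq{circuitlaw}.
\item Inside $r_1$ the wind has the Parker form, with $|w|\le v_*$ in all directions, and the ambient potential is steady over a year.
\end{enumerate}
These are observational inputs. They extend measured conditions to directions and distances that spacecraft have not sampled. The adopted limit does the same when it applies the Parker spiral throughout the wind~\cite{Ryutov07,Retino}.

Given these statements, \Eq{circuitlaw} and \Eq{closure} imply
\begin{equation}
\Phi_\IS-\Phi_\sh\le\mu_0\lambda^2\left(j_\IS L_\IS+j_\sh L_\sh\right)+24\lambda^2W+10\,br_1~,
\end{equation}
that is,
\begin{equation}
\lambda^2\ge\frac{\Phi_\IS-\Phi_\sh-10\,br_1}{\mu_0j_\IS L_\IS+\mu_0j_\sh L_\sh+24W}~.
\label{master}
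\end{equation}
The vector potential no longer appears.

\noindent\textbf{Photon mass limits}\quad A current density of $10^{-16}$~A/m$^2$ corresponds to $\mu_0j=0.0188$~nT/AU. Inserting the numbers,
\begin{equation}
\lambda^2\ge\frac{(82.5-9.0-4.0)\times10^3~\nT\,\AU^2}{(51.5+52.6+42.0)~\nT}=(21.8~\AU)^2~,
\end{equation}
and hence
\begin{equation}
m_\gamma\lesssim6\times10^{-20}~\eV~.
\label{limit}
\end{equation}
This is about 40 times below the Juno limit~\cite{YLF}, 16 times below the PDG value~\cite{PDG}, and 2.8 times below the value announced in~\cite{Ryutov08}. It is numerically weaker than the galactic estimates~\cite{Chibisov,ADG}, but it uses nothing beyond 500~AU from the Sun.

\begin{table}[h!]
\centering
\begin{tabular}{l|c|c}
\hline
Inputs & Lower bound on $\lambda$ (AU) & Upper bound on $m_\gamma$ (eV)\\
\hline
Baseline & 21.8 & $6.1\times10^{-20}$\\
$R=1000$~AU & 42 & $3.1\times10^{-20}$\\
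$R=350$~AU & 12.2 & $1.1\times10^{-19}$\\
$B_*=0.15$~nT & 15.8 & $8.3\times10^{-20}$\\
$\Delta=\pi/2$ & 15.9 & $8.3\times10^{-20}$\\
$\Delta=\pi/4$ & 10.9 & $1.2\times10^{-19}$\\
$j_\IS$, $j_\sh$, $v_*$ all tripled & 12.6 & $1.0\times10^{-19}$\\
\hline
\end{tabular}
\caption{\Eq{master} with one change at a time. For the narrower wedges $\Phi_\sh$ is scaled in proportion to $\Delta$.}
\label{tab:variations}
\end{table}

\noindent\textbf{Dependence on the inputs}\quad Table~\ref{tab:variations} shows how the limit responds to the less certain inputs. The row for $B_*$ matters because the published values of $B_0$ come from models with a massless photon, whereas the Voyager field strengths are direct measurements. Every entry is stronger than the value of~\cite{Ryutov08}. All three tolerances would have to be too small by a factor of about 8 to return to that value, and by a factor of about 270 to return to the PDG limit. Since the tolerances are not probability distributions, we attach no confidence level to \Eq{limit}.

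\noindent\textbf{Cross-checks}\quad We first apply the same law to the solar field alone. Take a meridional circuit in a unipolar wind, between 20 and 40~AU and between $\theta=30^\circ$ and $75^\circ$. All four sides are perpendicular to $\vec B$, so there is no $C_0$. For $B=3~\nT\,\AU\,\sin\theta/r$ the flux is $36~\nT\,\AU^2$. The criterion $|\vec F|\le\rho V^2/r$ of~\cite{Ryutov07}, with $p_E=2.2$~nPa, gives $\mu_0\oint|\vec F|\,dl/B\le143$~nT. The result is $m_\gamma\le2.6\times10^{-18}$~eV, close to Ryutov's value and somewhat weaker. Our gain therefore comes from enclosing two thousand times more flux with about the same force integral.

The second check replaces the force bounds by a pressure difference. Take a straight uniform field outside a field-free cylinder of radius $R_H$. For any ambient potential, Stokes' theorem fixes the azimuthal mean of $A_\varphi$ to be $B_0(\varpi-R_H^2/\varpi)/2$. Static balance then requires the mean pressure to rise outward by
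\begin{equation}
\delta P=\frac{B_0^2}{2\mu_0\lambda^2}\left[\frac{R^2-R_H^2}{2}-R_H^2\ln\frac R{R_H}\right]~.
\end{equation}
At the PDG limit $\delta P\approx1300$~pPa, several thousand times the heliosheath pressure. At our limit it is still 5~pPa. Requiring $\delta P\le0.28$~pPa would give $m_\gamma\le1.5\times10^{-20}$~eV. We do not quote this as a limit, because it excludes the twisted fields of \Eq{lundquist} by assumption.

\noindent\textbf{Higgs masses and dark photons}\quad \Eq{limit} applies to a Proca or Stueckelberg mass. If the mass comes from a Higgs field, it applies only in the Meissner phase, since vortices or symmetry restoration invalidate \Eq{proca}~\cite{ADG,GHH}.

We do not improve the dark photon limit of~\cite{YLF}. For mass $m_X$ and kinetic mixing $\varepsilon$, a static Fourier mode obeys, with $\hbar=c=1$,
\begin{equation}
\vec A=\frac{\mu_0\vec J}{1+\varepsilon^2}\left(\frac1{k^2}+\frac{\varepsilon^2}{k^2+m_X^2}\right)~.
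\end{equation}
The current needed for a given field thus exceeds the Maxwell value by at most a factor $1+\varepsilon^2$. For $\varepsilon\le1$ this is too small to constrain with our tolerances, as was found for the solar wind in~\cite{Marocco}.

\section{Conclusions and Outlook}
\label{conclusion}

We have used the interstellar flux that passes the heliosphere to bound the photon mass. Along a curve perpendicular to the field, the line integral of the vector potential is fixed by the forces on the plasma. The gap between the ends of the curve is controlled by the north--south flow of the solar wind. Together these facts give \Eq{master}, which holds whatever the size and direction of the ambient potential.

With the inputs listed in \Sec{result} the limit is $m_\gamma\lesssim6\times10^{-20}$~eV, more than an order of magnitude beyond both the Juno result and the adopted solar wind value. Its main weakness is that the outer part of the circuit is known from remote sensing, neutral atoms and models, and has not been sampled by a magnetometer.

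Several steps could sharpen the result:
\begin{itemize}
\item Tracing \Eq{lift} through global models fitted to the Voyager and IBEX data would replace our allowances for length, flux and twist by computed values.
\item The Voyager~2 north--south velocities could be sorted by magnetic polarity. The velocity $w$ changes sign with the polarity and the ordinary deflections do not, so this should lower $v_*$ considerably.
\item A probe that measures the field and the plasma out to several hundred AU would test the outer force bound directly.
\end{itemize}

\appendix

\section{Bound on the Potential inside the Wind}
\label{app:potential}

Here we prove \Eq{closure}. We split $\vec A$ in the ball $r\le r_1$ into a solar part, which is bounded directly, and the ambient part.

\noindent\textbf{Solar part}\quad The field is tangent to the sphere. The Biot--Savart integral
\begin{equation}
\vec A_\odot(\vec x)=\frac1{4\pi}\int_{r'<r_1}\frac{\vec B(\vec x')\times(\vec x-\vec x')}{|\vec x-\vec x'|^3}\,d^3x'
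\end{equation}
therefore has zero divergence, and its curl is $\vec B$ in the ball. Using $|\vec B|\le b/r'$ and integrating over angles,
\begin{align}
|\vec A_\odot|&\le\frac b{2r}\int_0^{r_1}\ln\frac{r+r'}{|r-r'|}\,dr'\nonumber\\
&=b\left[\frac{(1+s)\ln(1+s)-(1-s)\ln(1-s)}{2s}-\ln s\right]\le b\,(1-\ln s)~.
\label{Asun}
\end{align}
The last step holds because the fraction equals $1-\sum_{n\ge1}s^{2n}/[2n(2n+1)]$. The bound is valid at all times and for any pattern of polarities. The contribution of $\vec A_\odot$ to $H$ is then at most
\begin{equation}
\frac{br_1}3\,s\left(\frac43-\ln s\right)\le\frac49\,br_1\equiv\eta~.
\end{equation}

\noindent\textbf{Ambient part}\quad The remainder $\vec A-\vec A_\odot$ has neither curl nor divergence, so it equals $\nabla\chi$ with $\chi$ harmonic. Set $\chi(0)=0$ and expand $\chi=\sum_{l\ge1}\chi_l$ in homogeneous harmonic polynomials of degree $l$. The contribution of $\nabla\chi$ to $H$ is
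\begin{equation}
h=\sum_{l\ge1}\frac l{l+2}\,\chi_l~.
\end{equation}
This function is also harmonic and vanishes at the origin. Since $(l+2)/l=1+2/l$, at any point $\vec Q$ on the sphere
\begin{equation}
\chi(\vec Q)=h(\vec Q)+2\int_0^1h(s\vec Q)\,\frac{ds}s~.
\label{invert}
\end{equation}
By \Eq{Hbound},
\begin{equation}
|h(s\vec Q)|\le\frac{\lambda^2W}{s\sin\theta}+\eta~.
\label{hdirect}
\end{equation}

We use \Eq{hdirect} for $s\ge1/2$. For smaller $s$ we use the Poisson formula $h(s\vec Q)=\langle h\,\mathcal P\rangle$, where the brackets denote the mean over the sphere $r=r_1$. The kernel satisfies
\begin{equation}
\frac{1-s}{(1+s)^2}\le\mathcal P\le\frac{1+s}{(1-s)^2}~.
\end{equation}
Because $\langle h\rangle=h(0)=0$, we may subtract the midpoint of this range from $\mathcal P$. Together with \Eq{hdirect} at $s=1$ and $\langle1/\sin\theta\rangle=\pi/2$, this gives
\begin{equation}
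|h(s\vec Q)|\le\frac{s(3+s^2)}{(1-s^2)^2}\,\langle|h|\rangle~,\qquad \langle|h|\rangle\le\frac\pi2\lambda^2W+\eta~.
\end{equation}
The integral needed in \Eq{invert} is
\begin{equation}
I\equiv\int_0^{1/2}\frac{3+s^2}{(1-s^2)^2}\,ds=\left[\frac{2s}{1-s^2}+\operatorname{artanh}s\right]_0^{1/2}=\frac43+\frac{\ln3}2<1.883~.
\end{equation}
Collecting the three pieces of \Eq{invert},
\begin{equation}
|\chi(\vec Q)|\le\left(\frac3{\sin\theta}+\pi I\right)\lambda^2W+(1+2\ln2+2I)\,\eta\le12\,\lambda^2W+2.8\,br_1~,
\end{equation}
where the last step uses $\sin\theta\ge1/2$.

The integral of $\nabla\chi$ along $C_0$ is the difference between the values of $\chi$ at its two ends, so it is at most $24\lambda^2W+5.6\,br_1$. By \Eq{Asun}, $|\vec A_\odot|\le b$ on the sphere, and its integral along $C_0$ is at most $4br_1$. Adding the two proves \Eq{closure}.

\end{document}
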